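\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Mbar}{\bar{\mathcal M}_{g,n}}
\newcommand{\Zh}{\widehat Z}
\newcommand{\It}{\widetilde I}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Supersymmetric graph cocycles and $\psi$-classes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov associated a cocycle of the stable ribbon graph complex with
a $\mathbb Z/2\mathbb Z$-graded associative algebra carrying an odd scalar
product and a homotopy invertible odd derivation $I$, where $I^2$ need not
vanish. We prove that its cohomology class does not depend on the homotopy
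inverse, and we compute this class for every algebra with identity. It is an
explicit polynomial in the $\psi$-classes, to which only the direct factors
isomorphic to $Q(N)$ contribute. The trace condition required in the
construction holds automatically for such algebras. For algebras without
identity the same formula holds in degrees less than $2g-2$, and it can fail
in the top degree.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a finite-dimensional $\mathbb Z/2\mathbb Z$-graded associative algebra
with an odd invariant scalar product. Let $I$ be an odd derivation preserving
the scalar product, and let $\It$ be a homotopy inverse, $[I,\It]=1$.
Barannikov \cite{B2,B3} attached to these data a cochain $\Zh_{\It}$ on stable
ribbon graphs, extending a construction of Kontsevich \cite{K2}. The main theorem
of \cite{B3} states that $\Zh_{\It}$ is a cocycle, provided that the operators of
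left multiplication satisfy
\begin{equation}\label{trace}
\Str L_a=0,\qquad a\in A .
\end{equation}
It therefore gives classes in $H^*(\Mbar)$. They are identified in \cite{B3} for
one example, the odd matrix algebra $Q(N)$ with a diagonal inner derivation.

This paper determines the classes for all algebras with identity and all $I$.

\subsection{A formula for the class $\Zh_I$.}
We show first that the cohomology class $\Zh_I$ of $\Zh_{\It}$ is independent of
$\It$ (theorem \ref{thm:indep}). Next, every $A$ has an orthogonal decomposition
\[
A=Q(N_1)\times\dots\times Q(N_s)\times A',
\]
preserved by $I$, in which $A'$ has no simple direct factor. Write
$Q(N)=\Mat_N\oplus\Mat_N\theta$ with $\theta^2=1$. On the $j$-th factor the scalar
product comes from a multiple $c_j\otr$ of the odd trace, and
$I=\frac12[\Lambda_j\theta,\cdot]$ for some matrix $\Lambda_j$. Put
$t_d(\Lambda)=\sum\lambda^{-2d-1}$, the sum being over the non-zero eigenvalues of
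$\Lambda$ with multiplicities.

If $A$ has an identity, then $I$ has a homotopy inverse exactly when $1\in I(A)$.
In that case \eqref{trace} is automatic, and
\begin{equation}\label{main}
\Zh_I=2^{g+n-1}\sum_{j=1}^s c_j^{\,2-2g-n}\prod_{i=1}^n
\Bigl(\sum_{d\ge0}\frac{(2d)!}{d!}\,t_d(\Lambda_j)\,\psi_i^{\,d}\Bigr),
\end{equation}
see theorem \ref{thm:main}. Thus the non-semisimple part $A'$ contributes nothing,
and the classes obtained from algebras with identity span precisely the symmetric
polynomials in $\psi_1,\dots,\psi_n$. Another consequence is that Kontsevich's
construction on ordinary ribbon graphs gives the zero class for every algebra
with identity whose loop contractions vanish (corollary \ref{cor:K}).

\subsection{Overview of the proof.}
If $I\xi=1$, then one half of the sum of the left and the right multiplications by
$\xi$ is a homotopy inverse to $I$. With this choice the weight of a graph is an
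amplitude of the open topological field theory of $A$, with the ordered product
$\prod(1+\frac12dl_e\,\xi)$ inserted along each face. Here $l_e$ is the length of the
edge $e$. The expansion of this product consists of the powers of Kontsevich's
2-form representing $\psi_i$. The resulting coefficients vanish on $A'$ by an
argument with the radical.

\subsection{Algebras without identity.}
For any $A$ satisfying \eqref{trace}, the formula \eqref{main} remains true in
cohomological degrees less than $2g-2$. It also holds in all degrees on the locus of
curves having a component without marked points. It does not hold in general:
nilpotent algebras realize arbitrary classes of the top degree (proposition
\ref{prop:nil}). We do not know whether it can fail in the intermediate degrees.

\subsection{Earlier work.}
For $I^2=0$ the cocycle was also constructed by Chuang and Lazarev \cite{CL1}. The
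independence of its class of a square-zero contracting homotopy is
\cite[Proposition 6.1]{CL2}; see \cite{HL} for the commutative case. For $I^2\ne0$,
\cite{B3} proves infinitesimal independence among the operators with $\It^2=0$.
Hamilton \cite{H2} showed by examples that classes of this kind can be non-zero.
Encoding the weights by differential forms in the edge lengths is an idea of
Costello \cite{Co}, which was related to the present construction in \cite{H1}. The
operator $C$ used below is the odd analogue of the Higman map, whose relation to the
radical is classical for ungraded symmetric algebras, see \cite{HHKM}.

\subsection*{Plan of the paper}
Sections 1--3 recall the graph complex and the cochain $\Zh_{\It}$ in a form that
keeps track of signs. Section 4 proves the independence of $\It$. Sections 5--6
express the class through $\psi$-classes when $A$ has an identity. The coefficients
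are computed in sections 7--8, and the main theorem is assembled in section 9.
Section 10 treats nilpotent algebras. Section 11 derives the combinatorial formula
for products of $\psi$-classes, with a correction to the power of $2$ in \cite{B3}.

\subsection*{Notations.}
The ground field is $\mathbb C$. This loses nothing, since data over a field of
characteristic zero are defined over a subfield that embeds in $\mathbb C$. The
algebra $A=A_0\oplus A_1$ is finite-dimensional, and has an identity only when this
is stated. The parity of $a$ is $\bar a$, and $[\,,]$ is the supercommutator. The
scalar product is odd and non-degenerate, with $(a,b)=(b,a)$ and $(ab,c)=(a,bc)$.
We abbreviate $(a_1\cdots a_{m-1},a_m)$ to $\tau(a_1\cdots a_m)$. The odd derivation
$I$ satisfies $(Ia,b)=-(-1)^{\bar a}(a,Ib)$. A \emph{homotopy inverse} is an odd
operator $\It$ such that
\[
I\It+\It I=1,\qquad (\It a,b)=(-1)^{\bar a}(a,\It b).
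\]
Throughout, $n\ge1$ and $2g-2+n>0$.

\section{Stable ribbon graphs and the $\psi$-classes.}

In a stable ribbon graph $G$ every vertex $v$ carries an integer $\gamma_v\ge0$, and
its flags are divided into $b_v\ge1$ cyclically ordered subsets, called cycles. The
graph is \emph{ordinary} if $\gamma_v=0$ and $b_v=1$ for all $v$. Replace each vertex
by a surface of genus $\gamma_v$ with $b_v$ boundary circles, and each edge by a
band. If the result has genus $g$ and $n$ boundary circles, called faces, then $G$
has type $(g,n)$, and
\begin{equation}\label{euler}
|Edge(G)|-n=2g-2+\sum_v(2-2\gamma_v-b_v).
\end{equation}
Let $\Gamma$ be an ordinary ribbon graph and let $S\subset Edge(\Gamma)$ meet every
face. Contracting the edges outside $S$ gives a stable ribbon graph $\Gamma_S$ of the
same type. Every stable ribbon graph arises in this way.

We use the following facts from \cite{K1,L,Z}. Let $K\Mbar$ be the quotient of
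$\Mbar$ in which the components without marked points are contracted. The space of
stable ribbon graphs of type $(g,n)$, with numbered faces and positive edge lengths
$l_e$, is homeomorphic to $K\Mbar\times\mathbb R_+^n$. The second projection is given
by the perimeters $p_i$ of the faces. The curves having a component without marked
points correspond to the graphs having a vertex with $2\gamma_v+b_v>2$. If
$l_1,\dots,l_m$ are the lengths of the consecutive sides of the $i$-th face, then the
piecewise smooth form
\[
\omega_i=\sum_{a<b}d(l_a/p_i)\wedge d(l_b/p_i)
\]
represents a class $\psi_i\in H^2(K\Mbar)$ which pulls back to the usual $\psi_i$.

A \emph{cochain} is a function on stable ribbon graphs with numbered faces and ordered
edges, alternating in the edges. Cochains compute
\[
H^*_c(K\Mbar\times\mathbb R^n_+)=H^{*-n}(K\Mbar).
\]
The complex of \cite{B1,B3}, where the faces are not numbered, is the subcomplex of
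cochains which are also alternating in the faces. All our identities are proved in
$H^*(K\Mbar)$, and hence hold in $H^*(\Mbar)$.

We encode a cochain $z$ by the constant forms
\[
z_\Gamma=\sum_S z(\Gamma_S)\bigwedge_{e\in S}dl_e ,
\]
one for each ordinary $\Gamma$. The differential, which is dual to the contraction of
edges, then becomes the left multiplication by $\sigma=\sum_e dl_e$.

For the $i$-th face put $s_k=\sum_{a_1<\dots<a_k}dl_{a_1}\cdots dl_{a_k}$. The
Pfaffian of a skew matrix with all entries above the diagonal equal to $1$ is $1$, so
$s_2^d=d!\,s_{2d}$. An alternating sum of $2d+1$ ones is $1$, so
$s_1s_{2d}=s_{2d+1}$. Finally $s_1=dp_i$, and $s_2\equiv p_i^2\omega_i$ modulo $dp_i$.
Hence
\begin{equation}\label{sk}
s_{2d+1}=\frac1{d!}\,dp_i\,(p_i^2\omega_i)^d .
\end{equation}
In particular, for $\mathbf d=(d_1,\dots,d_n)$ the form
$\Omega_{\mathbf d}=\prod_i dp_i\,(p_i^2\omega_i)^{d_i}$ has constant coefficients on
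every cell.

\begin{proposition}\label{prop:laplace}
Let $\lambda_1,\dots,\lambda_n>0$. The cochain
\[
G\mapsto\int_{\mathbb R_+^{Edge(G)}}e^{-\sum\lambda_ip_i}\,\Omega_{\mathbf d}
\]
is a cocycle, and its class is $\prod_i(2d_i)!\,\lambda_i^{-2d_i-1}\psi_i^{d_i}$.
\end{proposition}
\begin{proof}
Multiply the form by $\prod_i\chi(p_i)$, where $0\le\chi\le1$ is smooth with compact
support in $\mathbb R_+$. The product is a closed form with compact support. Its
integrals over the cells form a cocycle with the class
\[
\prod_i\psi_i^{d_i}\int_0^\infty\chi(p)\,p^{2d_i}e^{-\lambda_ip}\,dp .
\]
Let $\chi$ tend to $1$. The cocycles converge by dominated convergence. Their classes
converge too, since the space of cochains is finite-dimensional.
\end{proof}

\section{State sums on ribbon graphs.}

To control the signs we work with even elements only. Let $R$ be a supercommutative
algebra, to which odd variables are adjoined whenever needed. Let $\mathcal A$ be the
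even part of $R\otimes A$. Put $(ra,r'b)=(-1)^{\bar a\bar r'}rr'(a,b)$. On
$\mathcal A$ this pairing is symmetric and invariant, and its values are odd. For an
operator $T$ on $A$ and an element $r\in R$ of the same parity, $rT$ denotes the even
operator $r'a\mapsto r'r\,Ta$. If $\epsilon$ is odd, then $\epsilon I$ is a
skew-adjoint derivation of $\mathcal A$, and $\epsilon\It$ is self-adjoint.

Let $e_i$ and $f_i$ be dual bases of $A_0$ and $A_1$. For an odd variable $\eta$ put
\[
\Delta_\eta=\sum_i(\eta f_i\otimes e_i-e_i\otimes\eta f_i),
\]
and write it as $\sum x\otimes y$ with $x,y\in\mathcal A$. For $a\in\mathcal A$ and
for an even operator $T$ with adjoint $T^\dagger$ we have
\begin{equation}\label{delta}
\begin{gathered}
\sum x\otimes y=-\sum y\otimes x,\qquad \sum(a,x)\,y=\eta a,\\
\sum Tx\otimes y=\sum x\otimes T^\dagger y .
\end{gathered}
\end{equation}
The first two identities are immediate, and the third follows from the second.

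\begin{definition}
Let $\Gamma$ be an ordinary ribbon graph with ordered vertices and with $E$ ordered and
directed edges. Attach to each edge $e$ an odd variable $\eta_e$ and an even operator
$T_e$. Place $x$ on the initial flag of $e$ and $T_ey$ on its final flag, where
$\sum x\otimes y=\Delta_{\eta_e}$. Let $w_v$ be the word read around the vertex $v$. The
\emph{state sum} $\langle\Gamma;T\rangle\in R$ is defined by
\[
\sum\prod_v\tau(w_v)=\eta_1\cdots\eta_E\,\langle\Gamma;T\rangle .
\]
\end{definition}

The state sum changes sign under a transposition of two vertices or of two edges. It
also changes sign when an edge is reversed and $T_e$ is replaced by $T_e^\dagger$. So
the auxiliary choices amount to an orientation of $H_1(\Gamma,\mathbb R)$, as in
\cite{GK}. A numbering of the faces gives such an orientation: take the first $n-1$
faces, followed by lifts of a symplectic basis of the closed surface. We always use
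this orientation. If $e$ is not a loop and $T_e=1$, then
$\sum\tau(ax)\tau(yb)=\eta_e\tau(ab)$ by \eqref{delta}. Hence the contraction of $e$
does not change the state sum.

Define an odd operator $C$ on $A$ and an even element $h\in A$ by
\begin{equation}\label{Ch}
C(a)=\sum_i\bigl(f_iae_i-(-1)^{\bar a}e_iaf_i\bigr),\qquad
h=\sum_i\bigl(C(f_i)e_i-C(e_i)f_i\bigr).
\end{equation}
Then $\sum xay=\eta\,C(a)$ and $\sum xx'yy'=\eta'\eta\,h$, where
$\sum x'\otimes y'=\Delta_{\eta'}$. For odd $a_1,\dots,a_n\in A$ put
\begin{equation}\label{corr}
\langle a_1,\dots,a_n\rangle_g=\tau\bigl(a_1\,C(a_2)\cdots C(a_n)\,h^g\bigr).
\end{equation}

Suppose now that $A$ has an identity and that all $T_e=1$. Insert elements of
$\mathcal A$ into the corners of $\Gamma$, that is, between consecutive letters of the
words $w_v$. Let $U_i$ be the ordered product of the elements inserted along the $i$-th
face.

\begin{proposition}\label{prop:faces}
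The resulting state sum $\Theta(U_1,\dots,U_n)$ depends only on $g$ and on the $U_i$. It
is additive in each $U_i$, and it vanishes if some $U_i$ is a commutator in
$\mathcal A$. If $C(1)=0$, it also vanishes if some $U_i=1$. For odd $\rho_i\in R$ and
odd $a_i\in A$,
\[
\Theta(\rho_1a_1,\dots,\rho_na_n)=\pm\rho_1\cdots\rho_n\,\langle a_1,\dots,a_n\rangle_g ,
\]
where the sign depends only on $g$ and $n$.
\end{proposition}
\begin{proof}
The left and the right multiplications by $u\in\mathcal A$ are adjoint. So by
\eqref{delta} an inserted element slides along a side of an edge to the next corner of
the same face. All elements on a face can therefore be collected in any one of its
corners, and their product can be rotated cyclically. This gives the vanishing on
commutators.

Since $\mathcal M_{g,n}$ is connected, any two ordinary graphs of type $(g,n)$ with
numbered faces are related by contractions and expansions of edges which are not loops.
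Hence $\Theta$ does not depend on $\Gamma$. We compute it on the graph with one vertex
and the word
\[
U_1\,(x_2U_2y_2)\cdots(x_nU_ny_n)\,\underbrace{(xx'yy')\cdots(xx'yy')}_{g}.
\]
This gives the displayed formula.

Any face can play the role of the first one in this word. So for $n\ge2$ the value at
$U_i=1$ contains the factor $C(1)$. For $n=1$ it is a multiple of $(1,h^g)$, which is
zero because $h$ is even.
\end{proof}

\section{The cochain $\Zh_{\It}$.}

Let $v$ be a vertex of a stable ribbon graph, and let $w_1,\dots,w_{b_v}$ be the words
read along its cycles. The tensor attached to $v$ in \cite[section 7]{B3} is, up to
Koszul signs,
\begin{equation}\label{vertex}
\tau\bigl(w_1\,C(w_2)\cdots C(w_{b_v})\,h^{\gamma_v}\bigr).
\end{equation}
The weight $\Zh_{\It}(G)$ is the contraction of these tensors with the inverse scalar
product, composed with $\It$, on every edge.

We use the following property of the tensors \eqref{vertex}, proved in
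\cite[section 8]{B3}; see also \cite{B1,CL1}. Assume \eqref{trace}. Then contracting
them with the inverse scalar product along an edge gives the tensors of the contracted
graph, or gives zero if some face consists of that edge alone.

Apply this repeatedly. Let $T_e=1$ for $e\notin S$, and let the other $T_e$ be
self-adjoint. Then $\langle\Gamma;T\rangle=0$ if $S$ misses a face. Otherwise
$\langle\Gamma;T\rangle$ is the contraction of the tensors \eqref{vertex} of $\Gamma_S$
with the tensors $\sum x\otimes T_ey$, $e\in S$. Therefore the cochain $\Zh_{\It}$ is
encoded by the forms
\begin{equation}\label{Z}
(\Zh_{\It})_\Gamma=\langle\Gamma;\,T_e=1+dl_e\,\It\,\rangle .
\end{equation}

The identification of graph cohomology with $H^{j}(K\Mbar)$ involves a choice of sign
for each $g,n,j$, independent of the algebra. We fix these signs in section 6.

\section{Independence of the choice of $\It$.}

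\begin{theorem}\label{thm:indep}
Let $A$ satisfy \eqref{trace}, and let $\It_0$ and $\It_1$ be any two homotopy inverses
to $I$. Then $\Zh_{\It_0}$ and $\Zh_{\It_1}$ are cohomologous cocycles.
\end{theorem}
\begin{proof}
The operator $Y=\It_1-\It_0$ is odd and self-adjoint, and $IY=-YI$. Put
$X=\frac12(\It_0Y-Y\It_0)$. The adjoint of $\It_0Y$ is $-Y\It_0$, so the even operator
$X$ is self-adjoint. Moreover
\[
IX-XI=\tfrac12(I\It_0+\It_0I)Y+\tfrac12Y(I\It_0+\It_0I)=Y .
\]
Let $\It_t=\It_0+tY$, and consider the even self-adjoint operators
\[
T_e=1+dl_e\,\It_t+dl_e\,dt\,X .
\]
For an odd variable $\epsilon$ we get
\[
[\epsilon I,T_e]=-\epsilon\,dl_e-\epsilon\,dt\,dl_e\,Y
=-\epsilon\,(dl_e+dt\,\partial_t)\,T_e .
\]

Apply $\epsilon I$ to each flag in the state sum in turn, and add the results. The terms
at any one vertex add up to zero, because $\epsilon I$ is a skew-adjoint derivation. By
\eqref{delta}, the two terms at an edge $e$ replace $T_e$ by $[\epsilon I,T_e]$. Hence
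\[
(\sigma+dt\,\partial_t)\langle\Gamma;T\rangle=0 .
\]
By section 3, $\langle\Gamma;T\rangle=(\Zh_{\It_t})_\Gamma+dt\,(W_t)_\Gamma$, where $W_t$
is a cochain depending polynomially on $t$. Thus $\sigma\Zh_{\It_t}=0$ and
$\partial_t\Zh_{\It_t}=\sigma W_t$. So $\Zh_{\It_1}-\Zh_{\It_0}$ is the coboundary of
$\int_0^1W_t\,dt$.
\end{proof}

We denote the common cohomology class by $\Zh_I$.

\section{The homotopy inverse in the presence of an identity.}

\begin{proposition}\label{prop:xi}
Let $A$ have an identity. Then $I$ has a homotopy inverse if and only if $I\xi=1$ for some
odd $\xi\in A$. In this case
\[
\It_\xi(a)=\tfrac12\bigl(\xi a+(-1)^{\bar a}a\xi\bigr)
\]
is a homotopy inverse, $C(1)=0$, and the condition \eqref{trace} holds.
\end{proposition}
\begin{proof}
Since $I(1)=0$, a homotopy inverse gives $I\It(1)=1$.

Conversely, let $I\xi=1$. By the Leibniz rule, each of the operators $a\mapsto\xi a$ and
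$a\mapsto(-1)^{\bar a}a\xi$ has supercommutator $1$ with $I$. They are adjoint to each
other, so $\It_\xi$ is a homotopy inverse.

For even $b$ the right multiplication $R_b$ commutes with $L_\xi$. Hence
$R_b=R_b[I,L_\xi]=[R_bI,L_\xi]$, and $\Str R_b=0$. By \eqref{Ch},
$(C(1),b)=\Str R_b$ and $(b,C(1))=-\Str L_b$. So $C(1)=0$ and $\Str L_b=0$. For odd $b$
the supertrace of $L_b$ is zero by parity.
\end{proof}

Without an identity the condition \eqref{trace} is not automatic. Take even elements
$e,b$ and dual odd elements $e^*,b^*$, with the non-zero products
\[
e^2=e,\quad eb=b,\quad b^*e=b^*,\quad ee^*=e^*e=bb^*=e^* .
\]
The derivation $I=[b^*,\cdot]$ has the homotopy inverse $b^*\mapsto e$, $e^*\mapsto-b$,
which is zero on $A_0$. But $\Str L_e=1$.

\section{The class $\Zh_I$ as a polynomial in the $\psi$-classes.}

\begin{theorem}\label{thm:psi}
Let $A$ have an identity, and let $I\xi=1$ with $\xi$ odd. Then
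\[
\Zh_I=\sum_{d_1,\dots,d_n\ge0}
\langle\xi^{2d_1+1},\dots,\xi^{2d_n+1}\rangle_g\,
\prod_{i=1}^n\frac{(2d_i)!}{d_i!}\,\psi_i^{d_i}.
\]
\end{theorem}
\begin{proof}
By theorem \ref{thm:indep} and proposition \ref{prop:xi} we may take $\It=\It_\xi$. Put
$u_e=1+\frac12dl_e\,\xi\in\mathcal A$. Since $dl_e^2=0$,
\[
(1+dl_e\,\It_\xi)(a)=u_e\,a\,u_e,\qquad a\in\mathcal A .
\]
So \eqref{Z} is the state sum with $T_e=1$ and with $u_e$ inserted on both sides of each
edge $e$. It equals $\Theta(U_1,\dots,U_n)$, where the product along the $i$-th face is
\[
U_i=\prod_{a=1}^m\bigl(1+\tfrac12dl_a\,\xi\bigr)
=\sum_{k\ge0}(-1)^{k(k-1)/2}\,2^{-k}s_k\,\xi^k .
\]

By proposition \ref{prop:faces} the term $k=0$ does not contribute, since $C(1)=0$. The
other terms with even $k$ do not contribute either. They are sums of commutators, because
\[
[\rho\,\xi,\rho'\xi^{k-1}]=-2\rho\rho'\xi^k
\]
for odd $\rho,\rho'\in R$ and even $k\ge2$. For the terms with odd $k$ we use \eqref{sk}.
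Proposition \ref{prop:faces} then gives
\begin{equation}\label{forms}
(\Zh_{\It_\xi})_\Gamma=\sum_{\mathbf d}\pm\,
\frac{\langle\xi^{2d_1+1},\dots,\xi^{2d_n+1}\rangle_g}{\prod_i2^{2d_i+1}d_i!}\;
\Omega_{\mathbf d}.
\end{equation}
The sign depends only on $g$, $n$ and $d=\sum d_i$. This holds for either direction of
reading the faces, since a reversal replaces every $\omega_i$ by $-\omega_i$. We fix the
signs left open in section 3 by absorbing this sign in them.

The coefficient of $\bigwedge_{e\in S}dl_e$ in a constant form is the integral of that
form, multiplied by $e^{-\sum l_e}$, over $\mathbb R_+^S$. Since
$\sum_e l_e=\frac12\sum_ip_i$, proposition \ref{prop:laplace} applies with all
$\lambda_i=\frac12$. It shows that $\Omega_{\mathbf d}$ encodes a cocycle with the class
$\prod_i(2d_i)!\,2^{2d_i+1}\psi_i^{d_i}$. Substituting this in \eqref{forms} proves the
theorem.
\end{proof}

\section{Vanishing of the tensors on the non-semisimple part.}

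In this section $A$ need not have an identity. Let $e\in A$ be an even central
idempotent. Then $A$ is the orthogonal product of $eA$ and $\{a-ea\}$. From
$Ie=2e\,Ie$ we get $Ie=0$, so $I$ preserves both factors. We call $eA$ a \emph{simple
factor} if it is a simple superalgebra.

The simple superalgebras over $\mathbb C$ are the matrix superalgebras $\Mat_{p|q}$ and
the algebras $Q(N)$, see \cite{W}. The former have no non-zero odd trace. Splitting off
simple factors for as long as possible, we obtain
\begin{equation}\label{decomp}
A=Q(N_1)\times\dots\times Q(N_s)\times A',
\end{equation}
where $A'$ has no simple factor.

\begin{proposition}\label{prop:rad}
If $A$ has no simple factor, then $h=0$, and $C(a)C(b)=0$ for all $a,b\in A$.
\end{proposition}
\begin{proof}
Let $J$ be the largest nilpotent ideal of $A$, and let $K=J^\perp$. Both are graded
ideals. We have $KJ=JK=0$, since for instance $(KJ,A)=(K,JA)=0$.

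We claim that $K\subset J$. Otherwise the image of $K$ in the semisimple algebra $A/J$ is
generated by a non-zero even central idempotent. Lift it to an even element $e_0\in K$.
Then $e_0(e_0^2-e_0)\in KJ=0$, so $e=e_0^2$ is an idempotent. For any $a$ we have
$ea-ae\in J$. Multiplying by $e$ on either side gives $ea=eae=ae$, so $e$ is central. As
$eJ=0$, the algebra $eA$ maps isomorphically onto an ideal of $A/J$. It is therefore
semisimple and non-zero, and $A$ has a simple factor. This contradiction proves the claim.

For $a,b$ of the same parity let $M(z)=azb$. By \eqref{Ch},
\[
(C(a),b)=\tr(M|_{A_0})-(-1)^{\bar a}\tr(M|_{A_1}).
\]
For $a,b$ of opposite parities $(C(a),b)=0$. If $a$ or $b$ lies in $J$, then $M$ is
nilpotent. Hence $C(J)=0$ and $C(A)\subset K$. It follows that $C(a)C(b)\in KJ=0$.

The sum $\sum C(f_i)e_i$ does not depend on the choice of the dual bases. Choose the $f_i$
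so that they include a basis of $J\cap A_1$. If $f_i\in J$, then $C(f_i)=0$. For the other
$i$ we have $e_i\in K\subset J$, and so $C(f_i)e_i\in KJ=0$. The sum $\sum C(e_i)f_i$
vanishes in the same way, and $h=0$.
\end{proof}

\section{The odd matrix algebra with an arbitrary derivation.}

Write $Q(N)=\Mat_N\oplus\Mat_N\theta$, where $\theta$ is odd, commutes with matrices, and
$\theta^2=1$. Put $\otr(a+b\theta)=\tr b$. Every odd invariant scalar product on $Q(N)$ is
$(u,v)=c\otr(uv)$ for some $c\neq0$.

\begin{proposition}\label{prop:Q}
Every odd derivation of $Q(N)$ has the form $I=\frac12[\Lambda\theta,\cdot]$ with
$\Lambda\in\Mat_N$. If $I$ has a homotopy inverse, then there is an odd $\xi$ such that
$I\xi=1$ and
\[
\langle\xi^{2d_1+1},\dots,\xi^{2d_n+1}\rangle_g
=2^{g+n-1}c^{\,2-2g-n}\prod_i t_{d_i}(\Lambda).
\]
\end{proposition}
\begin{proof}
Derivations of $\Mat_N$ are inner. So after subtracting a derivation of the stated form we
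may assume that $I(\Mat_N)=0$. Then $I\theta$ commutes with $\Mat_N$ and is a scalar $\mu$.
Hence $I=\frac12[\mu\theta,\cdot]$.

For $\xi=B\theta$ the equation $I\xi=1$ reads $\Lambda B+B\Lambda=2$. Decompose
$\mathbb C^N=V'\oplus V''$, with $\Lambda$ invertible on $V'$ and nilpotent on $V''$. On
$V'$ take $B=\Lambda^{-1}$. A solution on $\mathbb C^N$ exists by proposition
\ref{prop:xi}, and its diagonal block is a solution on $V''$. Grade $V''$ by means of a
Jordan basis, so that $\Lambda$ has degree $1$. The component of degree $-1$ of that block
is again a solution, and it is nilpotent. With this choice
$\tr B^{2d+1}=t_d(\Lambda)$.

Using the dual bases $E_{ij}$ and $c^{-1}E_{ji}\theta$ in \eqref{Ch}, we find
\begin{equation}\label{CQ}
C(a+b\theta)=2c^{-1}\tr b,\qquad h=2c^{-2}.
\end{equation}
It remains to substitute these in \eqref{corr}.
\end{proof}

The matrix $\Lambda$ need not be diagonalizable, or even invertible. For example,
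$\Lambda=E_{12}$ and $B=2E_{21}$ solve the equation for $N=2$.

\section{The class $\Zh_I$ for an arbitrary algebra.}

We now put together theorems \ref{thm:indep} and \ref{thm:psi} and the last two sections.

\begin{theorem}\label{thm:main}
Let $I$ have a homotopy inverse, and let $c_j,\Lambda_j$ be the data of the simple factors
in \eqref{decomp}.
\begin{enumerate}
\item If $A$ has an identity, then $\Zh_{\It}$ is a cocycle for every homotopy inverse
$\It$, and its class is given by \eqref{main}.
\item For any $A$ satisfying \eqref{trace}, the difference of the two sides of
\eqref{main} is the class associated with $A'$. This class is zero in degrees less than
$2g-2$. Its restriction to the locus of curves having a component without marked points is
zero in all degrees.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1) the condition \eqref{trace} holds by proposition \ref{prop:xi}. So theorem
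\ref{thm:indep} applies in both cases.

The block-diagonal part of $\It$ with respect to \eqref{decomp} is again a homotopy
inverse. For this choice the weight of a connected graph is the sum of its weights for the
separate factors. By theorem \ref{thm:psi} and proposition \ref{prop:Q}, the factors
$Q(N_j)$ give the right-hand side of \eqref{main}. It remains to consider $A'$.

If $A$ has an identity, then so does $A'$. As $2g-2+n>0$, either $g\ge1$ or $n\ge3$. So by
proposition \ref{prop:rad} all the numbers \eqref{corr} vanish for $A'$. Its class is zero
by theorem \ref{thm:psi}.

In general, proposition \ref{prop:rad} shows that the tensor \eqref{vertex} of $A'$
vanishes when $2\gamma_v+b_v>2$. So the cocycle of $A'$ is zero on the subcomplex of graphs
having such a vertex. This subcomplex corresponds to the curves having a component without
marked points. Every other graph has $|Edge(G)|-n\ge2g-2$ by \eqref{euler}.
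\end{proof}

\begin{corollary}
For fixed $(g,n)$, the classes $\Zh_I$ of the algebras with identity span exactly the space
of symmetric polynomials in $\psi_1,\dots,\psi_n$.
\end{corollary}
\begin{proof}
They lie in this space by \eqref{main}. For $N>m$, the numbers
$t_0(\Lambda),\dots,t_m(\Lambda)$ are algebraically independent functions of the invertible
matrix $\Lambda$. So the span contains $f(\psi_1)\cdots f(\psi_n)$ for every polynomial
$f$. These products span the symmetric polynomials.
\end{proof}

The cochain of \cite{K2} on ordinary ribbon graphs is not closed in general, because of the
loops \cite{CL1,B3}. It is closed when all contractions of loops vanish, that is, when $C=0$.

\begin{corollary}\label{cor:K}
If $A$ has an identity and $C=0$, then $\Zh_{\It}$ is a coboundary in the complex of
ordinary ribbon graphs.
\end{corollary}
\begin{proof}
The tensors \eqref{vertex} vanish unless $\gamma_v=0$ and $b_v=1$. So the cochains
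$\Zh_{\It_t}$ and $W_t$ in the proof of theorem \ref{thm:indep} are supported on ordinary
graphs. Take $\It_0=\It_\xi$ and $\It_1=\It$. By \eqref{forms}, the cochain $\Zh_{\It_\xi}$
is identically zero.
\end{proof}

\section{Nilpotent algebras.}

The right-hand side of \eqref{main} is zero for a nilpotent algebra. The next proposition
shows that the identity cannot be omitted from part (1) of theorem \ref{thm:main}.

\begin{proposition}\label{prop:nil}
Prescribe a class of the top degree $6g-6+2n$ for each of finitely many types $(g,n)$. There
are data with $A^3=0$ and $I^2=0$ for which $\Zh_I$ equals the prescribed class in each of
these types.
\end{proposition}
\begin{proof}
Fix a trivalent ribbon graph $\Gamma$ of type $(g,n)$. Let $V$ be the odd vector space with
basis the flags of $\Gamma$. Let $A=V^*\oplus V$, with $V^*$ even and with the canonical
pairing. Define $V\cdot V\subset V^*$ by putting $(uv,w)=1$ if $u,v,w$ are the flags of a
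vertex in their cyclic order, and $(uv,w)=0$ for the other triples of flags. All other
products are zero.

Define $I:V\to V^*$ by putting $(Iu,v)=1$ if the flags $u,v$ form an edge, and $(Iu,v)=0$
otherwise. Put $I(V^*)=0$. Let $\It$ be the inverse map on $V^*$ and zero on $V$. All the
required conditions hold, and $A^3=0$.

The tensors \eqref{vertex} vanish except at ordinary trivalent vertices. The weight of a
trivalent graph $\Gamma'$ is, up to sign, the number of coverings $\Gamma'\to\Gamma$ that
preserve the cyclic orders. Among the graphs with at most as many edges as $\Gamma$, it is
non-zero only for $\Gamma'\cong\Gamma$. All numberings of the faces of $\Gamma$ contribute
with the same sign to the value on the fundamental class, because the cochain and the
orientation of $K\Mbar\times\mathbb R_+^n$ are both alternating in the faces.

So the class is non-zero in type $(g,n)$, and is zero in every other type $(g',n')$ with
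$2g'+n'\le2g+n$. Multiplying the scalar product by $c$ multiplies the class in type $(g,n)$
by $c^{2-2g-n}$, and classes add under products of algebras. The proposition follows by
induction on $2g+n$.
\end{proof}

\section{The formula for products of $\psi$-classes.}

Call a stable ribbon graph \emph{odd} if all the cycles at all its vertices have odd length,
and put $m(G)=\sum_v(\gamma_v+b_v-1)$. Take $A=Q(1)$, $c=1$ and $\xi=\theta$. Then
$\It_\xi(1)=\theta$ and $\It_\xi(\theta)=0$, so every flag carries $\theta$. By
\eqref{vertex} and \eqref{CQ}, the weight of $G$ is $\pm2^{m(G)}$ if $G$ is odd, and zero
otherwise. We orient the odd graphs so that this weight is positive. Let $i(e)$ and $j(e)$
be the faces on the two sides of an edge $e$.

\begin{theorem}
For $\lambda_1,\dots,\lambda_n>0$ the class
\[
\sum_{d_1+\dots+d_n=d}\ \prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}\,\psi_i^{d_i}
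\]
is represented by the cocycle which takes the value
\[
2^{\,d+1-g+m(G)}\prod_{e\in Edge(G)}\frac1{\lambda_{i(e)}+\lambda_{j(e)}}
\]
on every odd graph $G$ with $2d+n$ edges, and vanishes on all other graphs.
\end{theorem}
\begin{proof}
For $Q(1)$ the part of \eqref{forms} of degree $2d+n$ is
$2^{g-1-2d}\sum\Omega_{\mathbf d}/\prod d_i!$. Multiply \eqref{forms} by
\[
e^{-\sum\lambda_ip_i}=\prod_ee^{-(\lambda_{i(e)}+\lambda_{j(e)})l_e}
\]
and integrate over the cells. The claim follows from proposition \ref{prop:laplace} and the
equality $(2d_i)!/d_i!=2^{d_i}(2d_i-1)!!$.
\end{proof}

Up to the power of $2$, this is the formula of \cite[section 12]{B3}. The factor
$1/|\mathrm{Aut}(G)|$ in that formula is absent here because our cochains are functions on
graphs. For trivalent graphs our exponent is $2g-2+n$, which agrees with the exponent
$-\chi$ of \cite{B3} and with the main identity of \cite{K1}. In lower degrees the exponents
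differ in general. For example, when $n=1$ and $d=0$ the class is $1/\lambda_1$, so the
exponent must be $1$ for every genus.

\end{document}
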